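\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{admcond}{Admissibility condition}
\numberwithin{equation}{section}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\conv}{conv}

\title{On the velocity of Lagrangian trajectories inside shocks:\\
  a short proof of the Khanin--Sobolevski theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A viscous Hamilton--Jacobi equation with a strictly convex
  Hamiltonian defines a smooth flow of particles. Khanin and
  Sobolevski showed that, as viscosity vanishes, every limit
  trajectory of this flow has a forward velocity, which coincides with
  a unique ``admissible'' velocity even on shocks.

  We derive this theorem by integrating one tangent-plane inequality
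  for the Hamiltonian along the viscous trajectories. The argument
  needs to know that limit points of the viscous gradients are
  supergradients of the limit solution. Earlier proofs take this from
  uniform semiconcavity of the approximations. Here it is obtained
  from the equation itself, by a single application of the maximum
  principle.

  \medskip\noindent
  \textbf{Keywords:} Hamilton--Jacobi equation, vanishing viscosity,
  admissible velocity, singular characteristics.

  \noindent\textbf{Mathematics Subject Classification:} 35F21, 49L25.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{The Hamilton--Jacobi equation and its viscous regularization}

Solutions of the Hamilton--Jacobi equation
\begin{equation}
  \label{eq:HJ}
  \partial_t\phi + H(t, x, \nabla\phi) = 0,
  \qquad t > 0,\quad x \in \R^d,
\end{equation}
serve as momentum potentials in models of mechanics, turbulence and
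cosmology (see the survey \cite{BK}). Even for smooth initial data they
typically develop \emph{shocks}, along which $\nabla\phi$ is
discontinuous. The physically relevant continuation past that moment
is the \emph{viscosity solution}, the limit as $\mu \downarrow 0$ of
solutions to
\begin{equation}
  \label{eq:visc}
  \partial_t\phi^\mu + H(t, x, \nabla\phi^\mu) = \mu\Delta\phi^\mu .
\end{equation}

We write $z = (t, x)$ and $D = (\partial_t, \nabla)$. Our setting is
that of Khanin and Sobolevski \cite[Sections 1.2 and 3.1]{KS}. The
Hamiltonian $H(z, p)$ is smooth, and strictly convex in~$p$. The
initial data are regular enough for the following to hold
(see~\cite{Lions}):
\begin{quote}
  \emph{the functions $\phi^\mu$ are classical solutions
    of~\eqref{eq:visc}, are locally Lipschitz in~$z$ uniformly
    in~$\mu$, and converge locally uniformly to the viscosity
    solution~$\phi$ of~\eqref{eq:HJ}.}
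\end{quote}
By interior parabolic regularity \cite[Chapter~3]{Friedman}, each
$\phi^\mu$ is smooth for $t > 0$. Nothing else about $\phi^\mu$ will be
used.

\subsection{The Lagrangian picture}

For $\mu > 0$ the solution $\phi^\mu$ transports particles according to
\begin{equation}
  \label{eq:flow}
  \dot\gamma^\mu(t)
  = \nabla_p H\bigl(t, \gamma^\mu(t), \nabla\phi^\mu(t, \gamma^\mu(t))\bigr).
\end{equation}
Their speeds are locally bounded uniformly in~$\mu$, so the
trajectories have limit curves as $\mu \downarrow 0$. How does such a
curve move once it has reached a shock, where $\nabla\phi$ has several
limit values?

For $H = |p|^2/2$ the answer is due to I.~Bogaevsky
\cite{Bog04,Bog06}: the forward velocity is the center of the smallest
ball that contains these values. K.~Khanin and A.~Sobolevski \cite{KS}
settled the general convex case. They showed that a self-consistency
condition, called admissibility, singles out one velocity at each
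point, and that every limit curve moves with this velocity. These are
Theorems \ref{thm:unique} and~\ref{thm:main} below, and the second is
the main result of~\cite{KS}.

Its proof in \cite{KS} compares $\gamma^\mu$ with a straight line and
shows that $\gamma^\mu$ is expelled from a narrow cone around any
inadmissible direction. P.~Cannarsa and W.~Cheng
\cite[Appendix~A]{CC} adapted that proof to mollified solutions of
stationary equations. Earlier, Cannarsa and Y.~Yu
\cite[Theorem~3.2]{CY} had obtained the same initial velocity for a
characteristic built from mollifications, by minimizing the
Hamiltonian over the superdifferential; see also T.~Str\"omberg
\cite{Str}. The work closest to ours is that of Cannarsa, Cheng,
J.~Hong and K.~Wang \cite{CCHW}, surveyed in~\cite{CH}. They describe
the trajectories by an energy dissipation inequality, which involves
the Lagrangian and a measurable selection of the superdifferential.
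They then prove a stability theorem for such curves and a theorem on
the existence of their right derivatives. In \cite{KS,CC,CY,CCHW} the
approximating functions are taken to be uniformly semiconcave.

The proof given here tests the limit velocity $\bar v$ against an
\emph{arbitrary constant} momentum~$p$. The outcome is the inequality
\[
  H(z_0, p) \ge H(z_0, p^*) + \bar v\cdot(p - p^*),
\]
where $p^*$ is the admissible momentum, and this identifies $\bar v$ at
once. No comparison curve, Lagrangian, measurable selection or weak
limit of velocities is needed. Uniform semiconcavity is not needed
either.

Several ingredients are borrowed. The function
$\phi^\mu - p\cdot x$ is differentiated along $\gamma^\mu$ in
\cite{KS}, for the one momentum dual to~$\bar v$. The minimal energy
description of $p^*$ comes from \cite{CY}. Our
inequality~\eqref{eq:integrated} may be read as a form of the energy
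relation of \cite{CCHW}, with the Lagrangian replaced by its affine
minorants. Lemma~\ref{lem:grad} is proved by the classical Bernstein
method (see, e.g., \cite[Chapter~1]{Tran}), together with the familiar
device of comparing a solution with a mollified subsolution. A related
result on local $C^1$ convergence for a stationary equation was
recently proved by stochastic control in~\cite{Nik}.

\subsection{Outline of the paper}

Section~\ref{sec:adm} recalls the admissibility condition and
identifies it with a first-order optimality condition. In
Section~\ref{sec:limit} we prove the main theorem and the one lemma on
which it rests. Section~\ref{sec:concl} contains some closing remarks.

\section{Viscosity solutions and admissible velocities}
\label{sec:adm}

\subsection{The superdifferential}

Fix $z_0 = (t_0, x_0)$ with $t_0 > 0$. The function $\phi$ is locally
Lipschitz, hence differentiable almost everywhere, and it
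satisfies~\eqref{eq:HJ} wherever it is differentiable. The limit points
of $D\phi(z)$ as $z \to z_0$ therefore form a nonempty compact set
\[
  \{(-H_i, p_i)\colon i \in \mathcal I\},
  \qquad H_i := H(z_0, p_i),
\]
which may be infinite. In the variational language of \cite{KS}, the
$p_i$ are the final momenta of the minimizers that arrive at~$z_0$
\cite[Section~6.4]{CS}. Put
\[
  S := \conv\{(-H_i, p_i)\colon i \in \mathcal I\} \subset \R\times\R^d .
\]
This set is compact and convex.

Like \cite[Section~2.1]{KS}, we use the classical fact that the
inviscid solution $\phi$ is locally semiconcave for $t > 0$
\cite[Sections 5.3 and 6.4]{CS}. Consequently $S$ is the
superdifferential of $\phi$ at~$z_0$ \cite[Theorem~3.3.6]{CS}, that is,
the set of all $(s, p)$ such that
\begin{equation}
  \label{eq:super}
  \phi(t_0 + \tau, x_0 + h)
  \le \phi(z_0) + s\tau + p\cdot h + o(|\tau| + |h|).
\end{equation}

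\subsection{Admissible velocities and admissible momenta}

For $v \in \R^d$, let $I(v)$ be the set of indices $i \in \mathcal I$
at which $-H_i + p_i\cdot v$ is smallest. The following definition is
from~\cite{KS}.

\begin{admcond}
  A velocity $v$ is \emph{admissible} at $z_0$ if
  $v = \nabla_p H(z_0, p)$ for some
  $p \in \conv\{p_j\colon j \in I(v)\}$.
\end{admcond}

The continuous function $s + H(z_0, p)$ attains its minimum over~$S$ at
some point $(s^*, p^*)$. Strict convexity determines $p^*$ uniquely,
and then $s^*$ is determined too. Set
\begin{equation}
  \label{eq:star}
  m := s^* + H(z_0, p^*) = \min_{(s, p) \in S}\,[s + H(z_0, p)],
  \qquad v^* := \nabla_p H(z_0, p^*).
\end{equation}
The Lagrangian $L(z_0, v) = \sup_p\,[p\cdot v - H(z_0, p)]$ appears only
in the last assertion of the next theorem, which is not used later.

\begin{theorem}[{\cite[Theorem~1]{KS}}]
  \label{thm:unique}
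  The only admissible velocity at $z_0$ is~$v^*$. It is also the only
  point of minimum of
  $\hat L(v) := L(z_0, v) - \min_{i}(-H_i + p_i\cdot v)$.
\end{theorem}

\begin{proof}
  The linear form $s + p\cdot v$ attains its minimum over $S$ precisely
  on $\conv\{(-H_j, p_j)\colon j \in I(v)\}$. Hence $v$ is admissible
  if and only if there is $(s', p') \in S$ with
  \begin{equation}
    \label{eq:opt}
    v = \nabla_p H(z_0, p'), \qquad
    (s - s') + (p - p')\cdot v \ge 0 \quad\text{for all } (s, p) \in S.
  \end{equation}
  This is the necessary and sufficient first-order condition for
  $(s', p')$ to minimize the convex function $s + H(z_0, p)$ over~$S$.
  So it holds exactly when $(s', p') = (s^*, p^*)$ and $v = v^*$.

  Finally, $\hat L(v) \ge L(z_0, v) - s^* - p^*\cdot v \ge -m$. The
  second inequality is an equality only for $v = v^*$, and for this
  velocity the first is an equality by~\eqref{eq:opt}.
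\end{proof}

\section{The vanishing viscosity limit}
\label{sec:limit}

\subsection{Admissibility of limit velocities}
\label{sec:main}

\begin{theorem}[{\cite[Theorem~2]{KS}}]
  \label{thm:main}
  Suppose that, along a sequence $\mu \downarrow 0$, solutions
  $\gamma^\mu$ of~\eqref{eq:flow} converge uniformly on an interval
  $[t_0, t_0 + T]$, $T > 0$, to a curve $\bar\gamma$ with
  $\bar\gamma(t_0) = x_0$. Then every limit point of
  \[
    v_\tau := \frac{\bar\gamma(t_0 + \tau) - x_0}{\tau}
  \]
  as $\tau \downarrow 0$ is admissible at~$z_0$. More precisely,
  $v_\tau \to v^*$.
\end{theorem}

We need one fact about the viscous gradients.

\begin{lemma}
  \label{lem:grad}
  If $\mu_n \to 0$, $z_n \to z_0$ and $D\phi^{\mu_n}(z_n) \to \xi$,
  then $\xi \in S$.
\end{lemma}

If the $\phi^\mu$ are granted to be uniformly semiconcave in~$z$, as in
the earlier proofs, the lemma follows immediately by passing to the
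limit in the supergradient inequality for $\phi^{\mu_n}$ at~$z_n$. In
Section~\ref{sec:grad} we prove it without that assumption.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The curve $\bar\gamma$ is Lipschitz, so $v_\tau$ is bounded. Let
  $\bar v$ be any of its limit points, and fix $p \in \R^d$ and
  $\epsilon > 0$. By~\eqref{eq:flow} and the convexity of~$H$, at the
  point $z = (t, \gamma^\mu(t))$ we have
  \begin{align*}
    \frac{\diff}{\diff t}
    \bigl[\phi^\mu(t, \gamma^\mu) - p\cdot\gamma^\mu\bigr]
    &= \partial_t\phi^\mu
      + (\nabla\phi^\mu - p)\cdot\nabla_p H(z, \nabla\phi^\mu) \\
    &\ge \partial_t\phi^\mu + H(z, \nabla\phi^\mu) - H(z, p).
  \end{align*}
  By Lemma~\ref{lem:grad}, the boundedness of $D\phi^\mu$ and the
  definition of~$m$, the last expression is at least
  $m - H(z_0, p) - \epsilon$ for all $z$ in some neighbourhood of~$z_0$
  and all small~$\mu$. For small $\tau$ we may therefore integrate over
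  $[t_0, t_0 + \tau]$ and let $\mu \downarrow 0$:
  \begin{equation}
    \label{eq:integrated}
    \phi(t_0 + \tau, x_0 + \tau v_\tau) - \phi(z_0) - \tau\, p\cdot v_\tau
    \ge \tau\,[m - H(z_0, p) - \epsilon].
  \end{equation}
  By~\eqref{eq:super}, the left-hand side is at most
  $\tau\,[s^* + (p^* - p)\cdot v_\tau] + o(\tau)$. Divide by~$\tau$,
  let $v_\tau \to \bar v$ and then $\epsilon \to 0$. Since
  $m = s^* + H(z_0, p^*)$, we get
  \[
    H(z_0, p) \ge H(z_0, p^*) + \bar v\cdot(p - p^*).
  \]
  As $p$ is arbitrary, $\bar v = \nabla_p H(z_0, p^*) = v^*$, which is
  admissible by Theorem~\ref{thm:unique}.
\end{proof}

\subsection{Limit points of the viscous gradients}
\label{sec:grad}

The gradient of a mollification of $\phi$ is an average of gradients
of~$\phi$, so near $z_0$ it lies close to~$S$. We show that
$D\phi^\mu$ nearly coincides with such a gradient at a point where it
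is, up to a penalty, farthest from the center of a ball containing~$S$.

\begin{proof}[Proof of Lemma~\ref{lem:grad}]
  Suppose $\xi \notin S$. A compact convex set is the intersection of
  the balls containing it, so there are $a \in \R^{1 + d}$ and
  $0 < r < |\xi - a|$ such that $S$ lies in the open ball with
  center~$a$ and radius~$r$. By the definition of~$S$, there is a closed
  ball $Q \subset \{t > 0\}$ centered at~$z_0$ such that
  $|D\phi - a| \le r$ almost everywhere in a neighbourhood of~$Q$.
  Below $\mu = \mu_n$ with $n$ large, and $C$ denotes constants
  independent of~$n$.

  Put $\delta := \sqrt\mu + \max_Q|\phi^\mu - \phi|$, so that
  $\delta \to 0$. Let $\psi$ be the convolution of $\phi$ with a
  standard nonnegative spacetime mollifier of radius~$\delta$. Then
  on~$Q$
  \begin{equation}
    \label{eq:psi}
    \begin{gathered}
      |D\psi - a| \le r, \qquad
      |\phi^\mu - \psi| \le C\delta, \qquad
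      \mu|\Delta\psi| \le C\mu/\delta \le C\delta, \\
      R := \partial_t\psi + H(z, \nabla\psi) \le C\delta.
    \end{gathered}
  \end{equation}
  The bound on $R$ is Jensen's inequality, since $\phi$
  satisfies~\eqref{eq:HJ} almost everywhere and $H$ is locally
  Lipschitz in~$z$. Consider
  \[
    W := |D\phi^\mu - a|^2 - \frac{\phi^\mu - \psi}{\sqrt\delta}
    - K|z - z_0|^2 .
  \]
  The middle term is $O(\sqrt\delta)$. As $D\phi^\mu$ is uniformly
  bounded, we can fix $K > 0$ so that $W \le C\sqrt\delta$
  on~$\partial Q$. On the other hand $W(z_n) \to |\xi - a|^2 > 0$.
  Hence $W$ attains its maximum over $Q$ at an interior point~$y_n$.

  At that point $\mathcal P W \ge 0$, where
  \[
    \mathcal P := \partial_t + b\cdot\nabla - \mu\Delta,
    \qquad b := \nabla_p H(z, \nabla\phi^\mu),
  \]
  is the linearization of~\eqref{eq:visc}. The function
  $\mathcal P|z - z_0|^2$ is bounded. Differentiating~\eqref{eq:visc}
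  shows that $\mathcal P D\phi^\mu = -(D_z H)(z, \nabla\phi^\mu)$ is
  bounded too. Therefore
  \[
    \mathcal P|D\phi^\mu - a|^2
    \le C - 2\mu|\nabla D\phi^\mu|^2
    \le C - \frac{2\mu}{d}(\Delta\phi^\mu)^2 .
  \]
  Equation~\eqref{eq:visc} itself gives
  $\mathcal P(\phi^\mu - \psi) = B - R + \mu\Delta\psi$, where
  \[
    B := H(z, \nabla\psi) - H(z, \nabla\phi^\mu)
    - b\cdot(\nabla\psi - \nabla\phi^\mu) \ge 0 .
  \]
  Altogether,
  \begin{equation}
    \label{eq:atmax}
    \frac{2\mu}{d}(\Delta\phi^\mu)^2 + \frac{B - R}{\sqrt\delta} \le C
    \qquad\text{at } y_n .
  \end{equation}

  Since $B \ge 0$ and $R \le C\delta$, it follows
  from~\eqref{eq:atmax} that $\mu\Delta\phi^\mu$, $B$ and $R$ all tend
  to zero at~$y_n$. The points $y_n$ and both gradients stay in compact
  sets, so by strict convexity $B \to 0$ forces
  $\nabla\phi^\mu - \nabla\psi \to 0$ at~$y_n$. At these points we then
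  also have
  \[
    \partial_t\phi^\mu - \partial_t\psi
    = \mu\Delta\phi^\mu - R + H(z, \nabla\psi) - H(z, \nabla\phi^\mu)
    \to 0 .
  \]
  Thus $W(z_n) \le W(y_n) \le |D\psi(y_n) - a|^2 + o(1) \le r^2 + o(1)$.
  This contradicts $|\xi - a| > r$.
\end{proof}

\section{Conclusions}
\label{sec:concl}

Theorem~\ref{thm:main} applies at every positive time, so each limit
curve solves $\dot{\bar\gamma}(t + 0) = v^*(t, \bar\gamma(t))$. The
proof is local. It puts no restriction on the number of minimizers, and
it requires neither superlinear growth nor uniform convexity of~$H$.

The viscous equation enters only through Lemma~\ref{lem:grad}. The
argument of Section~\ref{sec:main} therefore applies unchanged to any
smooth, locally uniformly Lipschitz approximations of~$\phi$ that
satisfy the conclusion of the lemma, for example to mollifications.

The theorem determines the velocity of a limit trajectory. Whether the
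trajectory itself is unique for a general convex Hamiltonian is a
separate question, raised in \cite[Section~3.2]{KS} and discussed
in~\cite{CH}, and the present argument does not decide it.

\end{document}
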